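\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}

\newcommand{\AAA}{{\mathbb{A}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Polynomial bounds for Nash families of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that, in characteristic $0$ and in each dimension, the number of Nash families of arcs of a variety is bounded by an explicit polynomial in its degree. The same bound holds for the number of exceptional divisors of a minimal model.
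\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Na} Nash proposed to use the arcs through the singular locus of a variety $X$ in order to detect what all the resolutions of $X$ have in common. His first result is that these arcs form finitely many irreducible families, now called Nash families. The generic arc of each family defines a divisorial valuation, which is essential in the sense that it is visible in every resolution. He asked whether all essential valuations arise in this way.

For surfaces in characteristic $0$ the answer is affirmative: Fern\'andez de Bobadilla and Pe Pereira~\cite{FP} proved that the Nash families correspond to the exceptional curves of the minimal resolution. In higher dimension it is negative (see~\cite{IK},~\cite{dF},~\cite{JK}). What remains true, by a theorem of de Fernex and Docampo~\cite{dFD}, is that each exceptional divisor of a minimal model over $X$ gives a Nash family. The families have been listed for toric varieties~\cite{IK} and for several classes of hypersurface singularities (see for example~\cite{JK},~\cite{dFW},~\cite{FLZ}).

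In this paper we address the question of how many families there are, and how complicated they can be, for an arbitrary variety. Nash's argument bounds their number by the number of exceptional components of a resolution. This says little in terms of the equations, since the complexity estimates for Hironaka's algorithm obtained in~\cite{BGMW} climb one level of the Grzegorczyk hierarchy with each dimension. We show that the part of a resolution which is seen by arcs has polynomial size.

We work with contact loci, which include the arcs through the singular locus and also govern jet schemes~\cite{ELM}. Given an ideal $I$ on $X$, let $\Cont^{\geq m}(I)$ be the set of arcs along which $I$ has order at least $m$. By a {\em family} of $\Cont^{\geq m}(I)$ we mean an irreducible component which is not contained in the space of arcs of $\Sing X$. The order along its generic arc is the {\em valuation} of the family. For $n\geq 1$ and $d\geq 2$ put
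$$B(n,d):=\bigl((n+2)d^2\bigr)^{2^{n+2}}.$$

\noindent\textbf{Main Theorem.}
{\em Let $X\subset\AAA^N$ be an irreducible variety of dimension $n$ and degree at most $d$ over an algebraically closed field of characteristic $0$. Let $I$ be a non-zero ideal on $X$ generated by polynomials of degree at most $d$, and let $m\geq 1$. Then $\Cont^{\geq m}(I)$ has at most $B(n,d)^{n+1}m^n$ families. The valuation $v$ of any of them satisfies
$$v(f)\leq m\,B(n,d)\deg f$$
for every polynomial $f$ which does not vanish identically on $X$.}\\

In particular $X$ has at most $B(n,d)^{n+1}$ Nash families and, if it is normal, a minimal model over $X$ has at most this number of exceptional divisors. For an isolated hypersurface singularity the degree can be replaced by $\mu+1$, where $\mu$ is the Milnor number, so that the number of Nash families is polynomially bounded by a topological invariant. See Corollary~\ref{consecuencias}.

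The theorem does not say which essential valuations come from Nash families, and we do not expect the exponent of $d$ to be optimal. It is exponential in $n$, while the example in paragraph~\ref{ejemplo} only forces it to be at least $n+1$. For the valuations of the divisors of a minimal model we obtain, by a different method, an exponent which is linear in $n$ (Theorem~\ref{minimal}). We have not been able to do the same for all Nash families.

The proof uses wedges, which were introduced in this context by Lejeune-Jalabert~\cite{Le}. Our wedges push most of the contact of an arc away from the origin of the parameter; in the language of~\cite{Pe} and~\cite{FP}, they have many returns. They are constructed by Jung's method of successive discriminants, together with the description of the roots of a polynomial by their orders of contact~\cite{KL}. The induction follows the pattern of the cell decompositions of Denef~\cite{De} and Pas~\cite{Pa}. The closest precedent we know for polynomial bounds of this kind is the theory of complex cells of Binyamini and Novikov~\cite{BN}. The difficulty specific to Nash families is that we may not reparametrize an arc by a ramified covering, since this changes its family.

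The idea of the proof is as follows. Given an arc $\gamma(t)$ we look for a map $\Gamma(t,u_1,\dots,u_r)$ with $\gamma(t)=\Gamma(t,t,\dots,t)$, along which the relevant functions are monomials in $u_1,\dots,u_r$ up to units. We put no bound on $r$, but we require each individual exponent to be small. We add the coordinates of $\Gamma$ one at a time. Each new coordinate calls for roots of the variables $u_i$, and we get rid of them by identifying the variables in small groups with trivial total monodromy.

Once $\Gamma$ is constructed we substitute $t$ for a few of the $u_i$ and $t+s$ for the rest. This gives a wedge whose generic arc has small contact with all the discriminants. Hence the generic arc of a family has small contact already. The arcs with prescribed contacts form few irreducible sets, and the theorem follows.

In the last Section we prove the sharper estimate for minimal models.

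\section{Preliminaries}

\subsection{}\label{familias}
The ground field $k$ is algebraically closed of characteristic $0$, and $K$ denotes an algebraically closed extension of $k$, which we enlarge when needed. We fix $X$, $I$ and $m$ as in the Main Theorem. An arc is a $K[[t]]$-point of $X$. A {\em wedge} is a $K[[s,t]]$-point. Its {\em special arc} is obtained by setting $s=0$, and its {\em generic arc} by viewing it as a $K((s))[[t]]$-point. In the space of arcs the first is a specialization of the second.

It follows that if the special arc of a wedge is the generic point of a family of $\Cont^{\geq m}(I)$, and the generic arc of the wedge lies in $\Cont^{\geq m}(I)$, then both define the same point of the space of arcs.

No non-zero function on $X$ vanishes along the generic arc $\gamma$ of a family. Indeed, $\gamma$ lifts to a resolution which is an isomorphism over the smooth locus. The arcs of the resolution which agree with this lifting modulo $t^m$ form an irreducible set, and no non-zero function vanishes along its generic arc. The image of this generic arc lies in $\Cont^{\geq m}(I)$ and specializes to $\gamma$, so it defines the same point as $\gamma$.

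Let $g_0,\dots,g_n$ be general linear combinations of the given generators of $I$. Since the blow-up of $I$ has dimension $n$, they generate the pullback of $I$ to it. Therefore the order of $I$ along any arc is the minimum of the orders of the $g_i$.

\subsection{}\label{proyeccion}
Let $\pi:X\to\AAA^n$ be a general linear projection, and let $x=(x_1,\dots,x_n)$ be coordinates in $\AAA^n$. The projection extends to a finite morphism from the projective closure of $X$ to $\PP^n$, of degree at most $d$. If $f$ is a polynomial which is non-zero on $X$, its norm $\Nm(f)\in k[x]$ is non-zero, has degree at most $d\deg f$, and is a multiple of $f$ in $k[X]$.

Choose a linear form $z$ which generates $k(X)$ over $k(x)$. Its minimal polynomial $P(x,z)$ is monic in $z$ and has total degree at most $d$. The discriminant $\Delta\in k[x]$ of $P$ has degree at most $d(d-1)$, and $\Delta\cdot k[X]\subset k[x,z]$.

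Let $R$ be a normal domain containing $k$, and let $\Gamma$ be an $R$-point of $\AAA^n$ with $\Delta(\Gamma)\neq 0$. Then the liftings of $\Gamma$ to $X$ correspond bijectively to the roots of $P(\Gamma,z)$ in $R$. Indeed, a root defines a homomorphism $k[X]\to R[1/\Delta(\Gamma)]$, whose image is integral over $R$ and hence contained in $R$.

\subsection{}\label{discriminantes}
Put $D:=(n+2)d^2$ and $D_j:=D^{2^{n-j}}$ for $1\leq j\leq n$. We define non-zero polynomials $G_j\in k[x_1,\dots,x_j]$ of degree at most $D_j$ by descending induction, starting with
$$G_n:=\Delta\cdot\Nm(g_0)\cdots\Nm(g_n).$$
If $G_j$ is constant we replace it by $x_j$. After a linear change of $x_1,\dots,x_j$ and multiplication by a constant, we may assume that $G_j$ is monic in $x_j$, of degree equal to its total degree. Let $F_j$ be the monic reduced polynomial with the same zeros as $G_j$. We define $G_{j-1}$ as the discriminant of $F_j$ with respect to $x_j$. The last one, $G_0$, is a non-zero constant.

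Thus the discriminant of $F_j$ divides $G_{j-1}$ for every $j$. Moreover $\Delta$ divides $G_n$, and each $g_i$ divides $G_n$ in $k[X]$.

\subsection{}\label{jung}
We write $\varphi\doteq\psi$ if two power series differ by multiplication by a unit. Vectors are compared entry by entry, and $|\rho|$ denotes the sum of the entries of $\rho$. We use the Abhyankar--Jung Theorem in the following form.

\begin{theo}[see~\cite{PR}]
\label{AJ}
Let $F$ be a monic polynomial over $K[[y,u_1,\dots,u_r]]$ whose discriminant is a unit times a monomial in $u_1,\dots,u_r$. Then, for some $q\geq 1$, all the roots of $F$ belong to $K[[y,u_1^{1/q},\dots,u_r^{1/q}]]$.
\end{theo}

Denote the roots by $\Xi_a$. Their differences divide the discriminant, and therefore
$$\Xi_a-\Xi_b\doteq u^{\rho_{ab}}\qquad (a\neq b)$$
for certain $\rho_{ab}\in\QQ_{\geq 0}^r$. The vector $2\rho_{ab}$ is bounded by the exponent of the discriminant.

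For fixed $a$ the vectors $\rho_{ab}$ are totally ordered. Indeed, if $\rho_{ab}$ and $\rho_{ac}$ were not comparable, both would be minimal exponents of $\Xi_b-\Xi_c$, which has only one.

Fix a primitive $q$-th root of unity. Let $\sigma_i$ be the automorphism which multiplies $u_i^{1/q}$ by it and fixes the other variables. The $\sigma_i$ commute, permute the roots, and preserve the exponents of their differences. If $\sigma_i$ fixes $\Xi_a$ and $\Xi_b$, then the $i$-th entry of $\rho_{ab}$ is an integer.

\section{Splittings of arcs}

\subsection{}\label{fusion}
Put $R_r:=K[[t,u_1,\dots,u_r]]$, with $r\geq 1$. The {\em restriction} of a series in $t$ and the $u_i^{1/q}$ is the result of substituting $t^{1/q}$ for every $u_i^{1/q}$. We will use repeatedly the following remark:
\begin{equation}
\label{unidad}
\text{if $u^\rho$ divides $\varphi$ and the restriction of $\varphi$ has order $|\rho|$, then $\varphi\doteq u^\rho$.}
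\end{equation}
Under restriction, the product $\sigma:=\sigma_1\cdots\sigma_r$ becomes a generator of the Galois group of $K((t^{1/q}))$ over $K((t))$.

\begin{definition}
Let $\gamma$ be an arc in $\AAA^j$. A {\em splitting} of $\gamma$ is an $R_r$-point $\Gamma$ of $\AAA^j$, for some $r$, which restricts to $\gamma$ and such that each of $G_1(\Gamma),\dots,G_j(\Gamma)$ is a unit times a monomial in $u_1,\dots,u_r$. It has {\em size at most} $M$ if no variable has exponent larger than $M$ in any of these monomials.
\end{definition}

Given a partition of $\{1,\dots,r\}$ into blocks, we may {\em merge} the variables, substituting one new variable for all the $u_i$ of each block, and likewise for their $q$-th roots. Restrictions do not change, and the exponents of a monomial are added within each block. Hence, if the blocks have at most $l$ elements, a splitting of size at most $M$ becomes a splitting of size at most $lM$.

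In the situation of Theorem~\ref{AJ} the roots remain distinct after merging. The automorphism attached to a new variable permutes them in the same way as the product of the $\sigma_i$ of its block.

\begin{lema}
\label{sumacero}
A finite sequence in an abelian group of order at most $l$ can be partitioned into blocks of at most $l$ elements, in such a way that every block, except possibly one, has trivial product.
\end{lema}
\begin{proof}
Given $l$ terms, two of their $l+1$ partial products coincide, so a non-empty subset of them has trivial product. We remove such subsets until fewer than $l$ terms are left.
\end{proof}

\subsection{Arcs in affine space}
The following Proposition is the main step of the paper.

\begin{prop}
\label{afin}
Let $\gamma$ be an arc in $\AAA^j$ along which none of $G_1,\dots,G_j$ vanishes. Then $\gamma$ has a splitting of size at most $M_j:=(D_1\cdots D_j)^4$.
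\end{prop}
\begin{proof}
We use induction on $j$. For $j=0$ we take $r=1$ and $M_0=1$. For $j\geq 1$ write $\gamma=(\gamma',\lambda)$ with $\lambda\in K[[t]]$, and let $\Gamma'$ be a splitting of $\gamma'$ of size at most $M_{j-1}$. Theorem~\ref{AJ} applies to $F_j(\Gamma',x_j)$. Let $\Xi_b$ be its roots and $\xi_b$ their restrictions. The $\xi_b$ are distinct, and different from $\lambda$.

\textsc{The roots which are nearest to the arc.} Let $e$ be the maximum of the rational numbers $\ord(\lambda-\xi_b)$, and let $J$ be the set of indices where it is attained. Since $\lambda\in K[[t]]$, the set $J$ is preserved by $\sigma$.

Fix $a\in J$. An index $b\neq a$ belongs to $J$ if and only if $|\rho_{ab}|\geq e$. Consequently $J$ is preserved by any $\sigma_i$ which fixes $\Xi_a$. For $b\notin J$ we have
\begin{equation}
\label{fuera}
\ord(\lambda-\xi_b)=|\rho_{ab}|<e.
\end{equation}

Let $\alpha$ be the largest of the vectors $\rho_{ab}$ with $b\notin J$, and put $\alpha=0$ if there is none. Let $\beta$ be the smallest of the vectors $\rho_{ab}$ with $b\in J\setminus\{a\}$, and put $\beta=\infty$ if there is none. By the total ordering of paragraph~\ref{jung} they are well defined, and
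$$\alpha\leq\beta,\qquad |\alpha|\leq e\leq|\beta|.$$

\textsc{Merging the variables.} Consider $\Xi_a$ together with one root realizing $\alpha$ and one realizing $\beta$, when these exist. The elements which fix each of these roots form a subgroup of index at most $D_j^3$ in the group generated by the $\sigma_i$. We apply Lemma~\ref{sumacero} to the images of $\sigma_1,\dots,\sigma_r$ in the quotient and merge the variables accordingly, keeping the same notation.

After renumbering, $\sigma_i$ fixes the chosen roots for every $i\geq 2$. Therefore
\begin{enumerate}[(i)]
\item for $i\geq 2$ the entry $\alpha_i$ is an integer, and so is $\beta_i$ if $\beta\neq\infty$;
\item every $\sigma_i$ preserves $J$.
\end{enumerate}
For $i=1$ the second property holds because $\sigma,\sigma_2,\dots,\sigma_r$ preserve $J$.

If $\beta\neq\infty$ and $\beta_i>\alpha_i$ for some $i\geq 2$, we also merge one such $u_i$ with $u_1$. This keeps (i) and (ii), and gives
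\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item if $\beta\neq\infty$, then either $\beta_1-\alpha_1\geq 1$, or $\alpha_i=\beta_i$ for all $i\geq 2$.
\end{enumerate}
Now $\Gamma'$ has size at most $2D_j^3M_{j-1}$. Hence the entries of the vectors $\rho_{ab}$ are at most $D_j^3M_{j-1}$.

\textsc{The new coordinate.} Let $C$ be the arithmetic mean of the roots $\Xi_b$ with $b\in J$. By (ii) it belongs to $R_r$. If $\beta\neq\infty$, then $u^\beta$ divides $C-\Xi_b$ for every $b\in J$. If $\beta=\infty$, then $C=\Xi_a$.

Let $c$ be the restriction of $C$. The series $\lambda-c$ belongs to $K[[t]]$ and has order at least $e$, so that
$$\lambda=c+t^{\lceil e\rceil}h(t),\qquad h\in K[[t]].$$
We choose an integral vector $\varepsilon$ and a rational vector $\eta$ satisfying
\begin{equation}
\label{eleccion}
\alpha\leq\eta\leq\beta,\qquad\eta\leq\varepsilon,\qquad|\eta|=e,\qquad|\varepsilon|=\lceil e\rceil.
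\end{equation}
There are three cases.

If $e=|\beta|$, we take $\eta=\beta$ and $\varepsilon=\lceil\beta\rceil$. By (i) we have $|\varepsilon|=\lceil e\rceil$.

Suppose that $e<|\beta|<\infty$. Then $\ord(c-\xi_a)>e$, so $e=\ord(\lambda-c)$ is an integer. The interval $[\alpha_1,\beta_1]$ contains an integer. This is clear in the first alternative of (iii), and in the second it contains $e-\sum_{i\geq 2}\alpha_i$. By (i), the sums of the integral vectors between $\alpha$ and $\beta$ take all the integer values from $\lceil|\alpha|\rceil$ to $\lfloor|\beta|\rfloor$. We take as $\eta=\varepsilon$ one with sum $e$.

If $\beta=\infty$, then $e=\ord(\lambda-c)$ is again an integer. We introduce $e-\lceil|\alpha|\rceil$ new variables $u_i$, on which $\Gamma'$ does not depend, and take $\eta=\varepsilon=(\lceil\alpha\rceil,1,\dots,1)$.

In the three cases~(\ref{eleccion}) holds, and the entries of $\eta$ are at most $D_j^3M_{j-1}$. Define
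$$\Lambda:=C+u^\varepsilon h(t),\qquad\Gamma:=(\Gamma',\Lambda).$$
Then $\Gamma$ has integral exponents and restricts to $\gamma$.

For $b\in J$ the series $\Lambda-\Xi_b$ is divisible by $u^\eta$, and its restriction has order $e$. For $b\notin J$ the series
$$\Lambda-\Xi_b=(\Lambda-\Xi_a)+(\Xi_a-\Xi_b)$$
is divisible by $u^{\rho_{ab}}$, because $\rho_{ab}\leq\alpha\leq\eta$. Using~(\ref{unidad}) and~(\ref{fuera}) we obtain
$$\Lambda-\Xi_b\doteq u^\eta\quad(b\in J),\qquad\Lambda-\Xi_b\doteq u^{\rho_{ab}}\quad(b\notin J).$$
The series $G_j(\Gamma)$ is a product of at most $D_j$ of these factors. Hence it is a unit times a monomial with exponents at most $D_j^4M_{j-1}=M_j$. Since $2D_j^3M_{j-1}\leq M_j$, the splitting $\Gamma$ has size at most $M_j$.
\end{proof}

\subsection{Arcs in the variety}

\begin{prop}
\label{variedad}
Let $\gamma$ be an arc in $X$ along which none of $G_1,\dots,G_n$ vanishes. There is an $R_r$-point $\tilde\Gamma$ of $X$ which restricts to $\gamma$ and such that $\pi\circ\tilde\Gamma$ is a splitting of size at most $dM_n$. Each $g_i(\tilde\Gamma)$ is a unit times a monomial in $u_1,\dots,u_r$.
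\end{prop}
\begin{proof}
Let $\Gamma$ be the splitting of $\pi\circ\gamma$ given by Proposition~\ref{afin}. Theorem~\ref{AJ} applies to $P(\Gamma,z)$. Exactly one root $\Xi$ restricts to $z(\gamma)$, and it is fixed by $\sigma$ because $z(\gamma)\in K[[t]]$.

The stabilizer of $\Xi$ has index at most $d$. By Lemma~\ref{sumacero}, after merging the variables in blocks of at most $d$ elements, $\Xi$ is fixed by all the $\sigma_i$ except possibly one. As it is fixed by their product, it is fixed by all of them, and so $\Xi\in R_r$. Paragraph~\ref{proyeccion} provides the lifting $\tilde\Gamma$. The last assertion holds because $g_i$ divides $G_n$ in $k[X]$.
\end{proof}

\begin{cor}
\label{orden}
The valuation $v$ of any family of $\Cont^{\geq m}(I)$ satisfies
$$v(G_j)\leq Q:=m(n+1)dM_n\qquad\text{for }1\leq j\leq n.$$
\end{cor}
\begin{proof}
By paragraph~\ref{familias} we can apply Proposition~\ref{variedad} to the generic arc $\gamma$ of the family. The monomial of $g_i(\tilde\Gamma)$ has total degree at least $m$. Hence there are at most $m$ variables whose exponents in it add up to at least $m$. Collecting them for $i=0,\dots,n$ we obtain a set $V$ of at most $m(n+1)$ variables.

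In $\tilde\Gamma$ we substitute $t$ for the variables in $V$ and $t+s$ for the other $u_i$. The result is a wedge with special arc $\gamma$. Since $t+s$ is a unit in $K((s))[[t]]$, its generic arc lies in $\Cont^{\geq m}(I)$, and each $G_j$ has order at most $Q$ along it. By paragraph~\ref{familias} this arc defines the same point as $\gamma$.
\end{proof}

\section{Estimates for the number of components}

Fix $L\geq Q$ and integers $a_1,\dots,a_n$ between $0$ and $Q$. Let $S_j$ be the set of jets of $\AAA^j$ modulo $t^{L+1}$ along which $G_i$ has order $a_i$ for every $1\leq i\leq j$. It is a locally closed subset of an affine space of finite dimension, and we give it the reduced structure.

A specialization in $S_j$ is realized by a $K[[s]]$-point of $S_j$. Such a point is the truncation of a wedge $\Gamma$ in $\AAA^j$ with $G_i(\Gamma)\doteq t^{a_i}$ for $1\leq i\leq j$, and the terms of $\Gamma$ of degree larger than $L$ in $t$ can be chosen freely.

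\begin{lema}
\label{componentes}
The set $S_j$ has at most $D_1\cdots D_j$ irreducible components.
\end{lema}
\begin{proof}
We prove that generizations lift along the projection $S_j\to S_{j-1}$, and that its geometric fibres have at most $D_j$ components. The first property implies that generic points of $S_j$ map to generic points of $S_{j-1}$. The Lemma then follows by induction, since $S_0$ is a point.

\textsc{Lifting of generizations.} Let $\Gamma'$ be a wedge in $\AAA^{j-1}$ with $G_i(\Gamma')\doteq t^{a_i}$ for $1\leq i<j$. Let $\gamma'$ be its special arc, and let $\lambda\in K[[t]]$ satisfy $\ord G_j(\gamma',\lambda)=a_j$. By Theorem~\ref{AJ} the roots $\Xi_b$ of $F_j(\Gamma',x_j)$ belong to $K[[s,t^{1/q}]]$, and their differences are units times powers of $t$. Their values $\xi_b$ at $s=0$ are therefore distinct.

Define $e$ and $J$ from $\lambda$ and the $\xi_b$ as in Proposition~\ref{afin}. The Galois group preserves $J$, so the mean $C$ of the $\Xi_b$ with $b\in J$ belongs to $K[[s,t]]$. Let $c$ be its value at $s=0$, and put $\Lambda:=C+\lambda-c$.

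For $b\in J$ the series $\Lambda-\Xi_b$ is divisible by $t^e$. By~(\ref{fuera}) it follows that $\Lambda-\Xi_b$ is divisible by $t^{\ord(\lambda-\xi_b)}$ for every $b$. Setting $s=0$ we see that each quotient is a unit. Thus $G_j(\Gamma',\Lambda)\doteq t^{a_j}$, and $(\Gamma',\Lambda)$ is the required lifting.

\textsc{The fibres.} Represent a $K$-point of $S_{j-1}$ by an arc $\gamma'$, and write
$$G_j(\gamma',x_j)=\prod_b(x_j-\xi_b)^{m_b}$$
with distinct $\xi_b$. For each $a$ we have
$$\ord G_j(\gamma',\lambda)\geq\sum_b m_b\min\{\ord(\lambda-\xi_a),\ \ord(\xi_a-\xi_b)\},$$
with equality if $\xi_a$ is a root nearest to $\lambda$. The right hand side is an increasing function of $\ord(\lambda-\xi_a)$.

Hence the set of $\lambda\in K[[t]]$ with $\ord G_j(\gamma',\lambda)\geq a_j$ is a union of at most $D_j$ sets of the form $\{\ord(\lambda-\xi_a)\geq e_a\}$. Each of them is empty or a coset of an ideal of $K[[t]]$, and so it truncates to the empty set or to an affine space. The fibre is open in the union of these truncations.
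\end{proof}

\section{The bound for the number of families}

\begin{proof}[Proof of the Main Theorem]
Let $\gamma$ be the generic arc of a family and $v$ its valuation. Put $a_j:=v(G_j)$. By Corollary~\ref{orden} there are at most $(Q+1)^n$ possibilities for $(a_1,\dots,a_n)$.

We claim that, for every $L\geq Q$, the truncation of $\pi\circ\gamma$ is a generic point of $S_n$. Otherwise there is a wedge $\Gamma$ in $\AAA^n$, with special arc $\pi\circ\gamma$ and with $G_n(\Gamma)\doteq t^{a_n}$, whose generic and special arcs truncate to different points.

By Theorem~\ref{AJ} the roots of $P(\Gamma,z)$ lie in $K[[s,t^{1/q}]]$ and have distinct values at $s=0$. The one with value $z(\gamma)$ is fixed by the Galois group, so it belongs to $K[[s,t]]$. By paragraph~\ref{proyeccion} it gives a wedge $\tilde\Gamma$ in $X$ with special arc $\gamma$. As $g_i(\tilde\Gamma)$ divides $t^{a_n}$, we have $g_i(\tilde\Gamma)\doteq t^{v(g_i)}$. The generic arc of $\tilde\Gamma$ is then a point of $\Cont^{\geq m}(I)$ different from $\gamma$. This contradicts paragraph~\ref{familias} and proves the claim.

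Increasing $L$ multiplies $S_n$ by an affine space. Hence $\pi\circ\gamma$ is the generic point of the set of all arcs lying over a component of $S_n$ at level $L=Q$. By Lemma~\ref{componentes} there are at most $D_1\cdots D_n$ such points. By paragraph~\ref{proyeccion} each of them has at most $d$ preimages in the space of arcs of $X$. The number of families is therefore at most
\begin{equation}
\label{cuenta}
d\,D_1\cdots D_n\,(Q+1)^n.
\end{equation}

Let $\gamma_Q$ be the part of $\pi\circ\gamma$ of degree at most $Q$ in $t$, and let $w=(w_1,\dots,w_n)$ be indeterminates. By the description just obtained, $\pi\circ\gamma$ specializes to $\gamma_Q+t^{Q+1}w$. If $F\in k[x]$ has degree $l$, the part of degree $l$ in $w$ of $F(\gamma_Q+t^{Q+1}w)$ is $t^{(Q+1)l}$ times the top degree form of $F$. Thus $v(F)\leq(Q+1)l$. For a polynomial $f$ which is non-zero on $X$ we deduce
\begin{equation}
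\label{valor}
v(f)\leq v(\Nm(f))\leq(Q+1)\,d\deg f.
\end{equation}

Finally $D_1\cdots D_n=D^{2^n-1}$ and $M_n=D^{2^{n+2}-4}$. Therefore
$$d\,D_1\cdots D_n\leq B(n,d),\qquad (Q+1)d\leq m(n+2)d^2M_n\leq m\,B(n,d).$$
Substituting in~(\ref{cuenta}) and~(\ref{valor}) we obtain the two assertions.
\end{proof}

\subsection{}
A {\em minimal model} over a normal variety $X$ is a projective birational morphism $X'\to X$ such that $X'$ is $\QQ$-factorial and terminal, and $K_{X'}$ is nef over $X$. Minimal models exist by~\cite{BCHM}.

\begin{theo}[\cite{dFD}]
\label{terminal}
The valuation of any exceptional divisor of a minimal model over $X$ is the valuation of a Nash family of $X$.
\end{theo}

\begin{cor}
\label{consecuencias}
Let $d\geq 2$.
\begin{enumerate}[(a)]
\item An irreducible affine variety $X$ of dimension $n$ and degree at most $d$ has at most $B(n,d)^{n+1}$ Nash families. If $X$ is normal, a minimal model over $X$ has at most $B(n,d)^{n+1}$ exceptional divisors.
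\item An isolated complex hypersurface singularity of dimension $n\geq 2$ and Milnor number $\mu\geq 1$ has at most $B(n,\mu+1)^{n+1}$ Nash families.
\item If $Z\subset\AAA^n$ is a subscheme defined by equations of degree at most $d$, its $m$-th jet scheme has at most $B(n,d)^{n+1}(m+1)^n$ irreducible components.
\end{enumerate}
\end{cor}
\begin{proof}
(a) We may assume that $X$ is singular. Consider the linear maps to $\AAA^{n+1}$ whose restriction to $X$ is finite and birational onto a hypersurface. The equation of such a hypersurface has degree at most $d$. A point of $X$ is smooth if and only if one of these maps sends it to a smooth point of the image. Hence the partial derivatives of the equations generate an ideal $I$ with zero set $\Sing X$.

No component of $\Cont^{\geq 1}(I)$ is contained in the space of arcs of $\Sing X$, by~\cite[Lemma~2.12]{IK}. Thus the Main Theorem counts all the Nash families. The second assertion follows from Theorem~\ref{terminal}.

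(b) The germ is $(\mu+1)$-determined (see~\cite{GLS}), so it is isomorphic to the germ at the origin of a hypersurface of degree at most $\mu+1$. The space of arcs centred at a point depends only on the completed local ring. We apply the Main Theorem to the component of this hypersurface through the origin, with $I$ the maximal ideal and $m=1$. The only arc of the singular locus through the origin is the constant one, which is a limit of any other arc through the origin. Hence every component is a family.

(c) The components of the $m$-th jet scheme correspond to those of $\Cont^{\geq m+1}(I_Z)$ in the space of arcs of $\AAA^n$. The case $I_Z=0$ is trivial.
\end{proof}

\subsection{}\label{ejemplo}
Let $n\geq 2$, and let $p$ be a polynomial in one variable of degree $\lfloor d/2\rfloor$ with simple roots. The hypersurface $p(x_0)^2+\dots+p(x_n)^2=0$ has at least $\lfloor d/2\rfloor^{n+1}$ nodes, and each of them is the centre of a Nash family. Therefore the exponent of $d$ in Corollary~\ref{consecuencias}~(a) cannot be smaller than $n+1$.

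\section{The case of minimal models}

In this Section $k=\CC$. We denote by $A_{Y,\Theta}(v)$ the log discrepancy of a divisorial valuation $v$ with respect to a pair $(Y,\Theta)$, and we omit $\Theta$ when it is zero. It is homogeneous in $v$, and $A_Y(\ord_E)=1$ for a prime divisor $E$ on $Y$. We refer to~\cite{KM} and~\cite{Ko} for the negativity lemma, the cone theorem and adjunction. We need two further results.

\begin{theo}[\cite{HMX}, Theorem~1.3]
\label{volumen}
For each $l\geq 0$ there is $c_l>0$ with the following property. If $(Y,\Theta)$ is a projective log canonical pair of dimension $l$, with coefficients in $\{1-1/r:r\geq 1\}\cup\{1\}$ and with $K_Y+\Theta$ ample, then $(K_Y+\Theta)^l\geq c_l$.
\end{theo}

The {\em local volume} of a klt variety $Y$ of dimension $n$ at a closed point $y$ is the infimum of $A_Y(v)^n\vol(v)$ over the divisorial valuations centred at $y$. It equals $n^n$ at a smooth point, by~\cite{dFEM}.

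\begin{theo}[\cite{XZ}]
\label{indice}
The Cartier index at $y$ of a $\QQ$-Cartier Weil divisor on $Y$ is at most $n^n$ divided by the local volume at $y$.
\end{theo}

The idea of controlling the singularities of a minimal model through its local volumes is taken from~\cite{HQZ}.

\begin{theo}
\label{minimal}
There is a constant $C(n)$ with the following property. Let $X\subset\AAA^N$ be a normal variety of dimension $n$ and degree at most $d$, and let $X'$ be a minimal model over $X$. Then
$$v(f)\leq C(n)\,d^{2n+2}A_{X'}(v)\deg f$$
for every divisorial valuation $v$ centred on $X$ and every polynomial $f$ which is non-zero on $X$. Moreover, at each point of $X'$ every Weil divisor has Cartier index at most $C(n)\,d^{n(2n+1)}$.
\end{theo}

For the divisors of $X'$ we have $A_{X'}(v)=1$. By~\cite{FP}, in the case of surfaces the exceptional ones are exactly the valuations of the Nash families.

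\begin{proof}
Let $\bar X$ be the normalization of the projective closure of $X$, and let $\pi:\bar X\to\PP^n$ be the projection of paragraph~\ref{proyeccion}. It is \'etale outside the reduced divisor $\Sigma$ formed by $\{\Delta=0\}$ and the hyperplane at infinity. The degree $b$ of $\Sigma$ is at most $d^2$. On any model over $\bar X$ we denote by $G$ the pullback of $\Sigma$ and by $H$ the pullback of the hyperplane class.

\textsc{A log canonical model.} Take a log resolution $W$ of $(\bar X,G)$ which is an isomorphism outside $G$, and let $E_W$ be the support of $G$ in $W$. For small rational $\epsilon>0$ the pair $(W,E_W-\epsilon G)$ is klt. By~\cite{BCHM} it has a log canonical model $T$ over $\bar X$.

Write $G=\sum m_iE_i$ on $T$, and put $E:=\sum E_i$. Since $G$ is pulled back from $\bar X$, the pair $(T,E)$ is log canonical and $K_T+E$ is ample over $\bar X$.

By the logarithmic ramification formula, the difference between $K_T+E$ and the pullback of $K_{\PP^n}+\Sigma$ is exceptional over $\bar X$. It is also ample over $\bar X$. The negativity lemma gives
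\begin{equation}
\label{negatividad}
K_T+E\leq\pi^*(K_{\PP^n}+\Sigma).
\end{equation}

\textsc{The multiplicities.} Every $(K_T+E)$-negative extremal ray is spanned by a curve on which $K_T+E$ has degree at least $-2n$. Such a curve is not contracted to $\bar X$, so $H$ has degree at least $1$ on it. Hence $K_T+E+2nH$ is nef. Since $K_T+E+lH$ is ample for large $l$, the divisor
$$\mathcal L:=K_T+E+(2n+1)H$$
is ample.

Represent $(2n+1)H$ by the pullbacks of $2n+1$ general hyperplanes. Adjunction to the normalization of $E_i$ and Theorem~\ref{volumen} give $\mathcal L^{n-1}\cdot E_i\geq c_{n-1}$. On the other hand $(b+n)H-\mathcal L$ is an effective class by~(\ref{negatividad}), and both $H$ and $\mathcal L$ are nef. Therefore
$$c_{n-1}\sum_i m_i\leq \mathcal L^{n-1}\cdot G=b\,\mathcal L^{n-1}\cdot H\leq b(b+n)^{n-1}d.$$
Thus $M:=\max m_i$ is at most a constant depending on $n$ times $d^{2n+1}$.

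\textsc{Comparison of discrepancies.} The divisor $\Theta:=E-G/M$ is effective, and
$$A_{T,\Theta}(v)=A_{T,E}(v)+v(G)/M.$$
Let $w$ be the restriction of $v$ to the function field of $\AAA^n$. By~(\ref{negatividad}) we have $A_{T,E}(v)\geq A_{\AAA^n}(w)-v(G)$. Since $A_{T,E}(v)\geq 0$ and $M\geq 1$, we obtain $A_{\AAA^n}(w)\leq M\,A_{T,\Theta}(v)$.

Now we work over $X$. Take a common resolution $Y$ of $X'$ and $T$, with morphisms $\varphi:Y\to X'$ and $\psi:Y\to T$. The divisor $\varphi^*K_{X'}-\psi^*(K_T+\Theta)$ is $\psi$-nef. Its pushforward to $T$ is non-positive, because $\varphi^*K_{X'}\leq K_Y$ and $\Theta\geq 0$. By the negativity lemma it is non-positive, that is, $A_{T,\Theta}\leq A_{X'}$. We conclude that
\begin{equation}
\label{comparacion}
A_{\AAA^n}(w)\leq M\,A_{X'}(v).
\end{equation}

\textsc{Conclusion.} The log canonical threshold of a polynomial $F$ on $\AAA^n$ is at least $1/\deg F$. This means that $w(F)\leq A_{\AAA^n}(w)\deg F$. Taking $F=\Nm(f)$ and using~(\ref{comparacion}) we get
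$$v(f)\leq w(\Nm(f))\leq dM\,A_{X'}(v)\deg f,$$
which is the first assertion.

Suppose that $v$ is centred at a closed point $y$ of $X'$. Then $w$ is centred at a closed point of $\AAA^n$. The quotient of the local ring of this point by any valuation ideal of $w$ injects into the corresponding quotient of $\mathcal O_{X',y}$, so that $\vol(v)\geq\vol(w)$. By~(\ref{comparacion}),
$$A_{X'}(v)^n\vol(v)\geq M^{-n}A_{\AAA^n}(w)^n\vol(w)\geq n^n/M^n.$$
Theorem~\ref{indice} bounds the Cartier indices at $y$ by $M^n$. This is the second assertion.
\end{proof}

\begin{thebibliography}{BGMW}

\bibitem[BGMW]{BGMW} E. Bierstone, D. Grigoriev, P. Milman, J. W\l odarczyk, {\em Effective Hironaka resolution and its complexity}, Asian J. Math. 15 (2011).

\bibitem[BN]{BN} G. Binyamini, D. Novikov, {\em Complex cellular structures}, Ann. of Math. 190 (2019).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, {\em Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

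\bibitem[De]{De} J. Denef, {\em $p$-adic semi-algebraic sets and cell decomposition}, J. Reine Angew. Math. 369 (1986).

\bibitem[ELM]{ELM} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, {\em Contact loci in arc spaces}, Compos. Math. 140 (2004).

\bibitem[dF]{dF} T. de Fernex, {\em Three-dimensional counter-examples to the Nash problem}, Compos. Math. 149 (2013).

\bibitem[dFD]{dFD} T. de Fernex, R. Docampo, {\em Terminal valuations and the Nash problem}, Invent. Math. 203 (2016).

\bibitem[dFEM]{dFEM} T. de Fernex, L. Ein, M. Musta\c t\u a, {\em Multiplicities and log canonical threshold}, J. Algebraic Geom. 13 (2004).

\bibitem[dFW]{dFW} T. de Fernex, S.-H. Wang, {\em Arcs on rational double points in arbitrary characteristic}, arXiv:2508.12423.

\bibitem[FP]{FP} J. Fern\'andez de Bobadilla, M. Pe Pereira, {\em The Nash problem for surfaces}, Ann. of Math. 176 (2012).

\bibitem[FLZ]{FLZ} S. Fu, Z. Li, H. Zuo, {\em On two open problems by Johnson and Koll\'ar}, arXiv:2609.10481.

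\bibitem[GLS]{GLS} G.-M. Greuel, C. Lossen, E. Shustin, {\em Introduction to singularities and deformations}, Springer, 2007.

\bibitem[HMX]{HMX} C. Hacon, J. McKernan, C. Xu, {\em ACC for log canonical thresholds}, Ann. of Math. 180 (2014).

\bibitem[HQZ]{HQZ} J. Han, L. Qi, Z. Zhuang, {\em Boundedness in general type MMP}, preprint, 2025.

\bibitem[IK]{IK} S. Ishii, J. Koll\'ar, {\em The Nash problem on arc families of singularities}, Duke Math. J. 120 (2003).

\bibitem[JK]{JK} J. M. Johnson, J. Koll\'ar, {\em Arc spaces of $cA$-type singularities}, J. Singul. 7 (2013).

\bibitem[Ko]{Ko} J. Koll\'ar, {\em Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\em Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KL]{KL} T.-C. Kuo, Y.-C. Lu, {\em On analytic function germs of two complex variables}, Topology 16 (1977).

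\bibitem[Le]{Le} M. Lejeune-Jalabert, {\em Arcs analytiques et r\'esolution minimale des singularit\'es des surfaces quasi-homog\`enes}, Lecture Notes in Math. 777, Springer, 1980.

\bibitem[Na]{Na} J. F. Nash, {\em Arc structure of singularities}, Duke Math. J. 81 (1995).

\bibitem[PR]{PR} A. Parusi\'nski, G. Rond, {\em The Abhyankar--Jung theorem}, J. Algebra 365 (2012).

\bibitem[Pa]{Pa} J. Pas, {\em Uniform $p$-adic cell decomposition and local zeta functions}, J. Reine Angew. Math. 399 (1989).

\bibitem[Pe]{Pe} M. Pe Pereira, {\em Nash problem for quotient surface singularities}, J. Lond. Math. Soc. 87 (2013).

\bibitem[XZ]{XZ} C. Xu, Z. Zhuang, {\em Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021).

\end{thebibliography}

\end{document}
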